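\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ddiv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
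\newtheorem{asp}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Optimal Wegner estimates on manifolds]{Optimal Wegner estimates for random metrics and indefinite potentials on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{integrated density of states, Wegner estimate, random metrics, non-monotone disorder}
\subjclass[2020]{35J10, 58J50, 82B44}

\begin{abstract}
We consider alloy-type operators on a Riemannian covering of a compact manifold, with a random metric or a random potential. We prove Wegner estimates which are linear in the volume and reproduce the modulus of continuity of an arbitrary compactly supported single site distribution. A bounded density thus gives a locally Lipschitz integrated density of states (at positive energies, in the case of metrics). The covering group need not be amenable.

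The proof rests on an averaging estimate for one coupling constant which requires no monotonicity. It therefore also applies to single site potentials of indefinite sign, in particular in Euclidean space.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the regularity of the integrated density of states (IDS) of random Schr\"odinger operators on covering manifolds. The IDS counts the states per unit volume below a given energy. Its regularity is usually derived from a \emph{Wegner estimate} \cite{Weg81}, that is, a bound on the expected number of eigenvalues of a finite volume operator in an interval of length $\eps$. Such bounds also enter multiscale proofs of localization. Let $s(\eps)$ be the largest probability with which a coupling constant falls into an interval of length $\eps$. A Wegner estimate is called \emph{optimal} if it is linear in both $s(\eps)$ and the volume.

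For alloy-type operators on $\RR^d$ with non-negative single site potential, the optimal estimate is due to Combes, Hislop and Klopp \cite{CHK07}; see \cite{CH94,HKN06} for earlier and \cite{Kle13} for later work. These proofs use that the operator increases with each coupling constant. Less is known without monotonicity. For sign-changing single site potentials and sufficiently regular densities, Hislop and Klopp \cite{HK02}, building on \cite{Klo95}, obtained the rate $\eps^\alpha$, $\alpha<1$, below the unperturbed spectrum and, at weak disorder, in its gaps. The rate $\eps$ is known for potentials of generalized step function form and densities of bounded variation \cite{KV06,Ves08}; see also \cite{LPTV13}. The estimates in \cite{DV20,Dic20} allow random second order coefficients, but assume monotonicity. For random potentials added to an operator with variable coefficients, \cite{TV25} gives at all energies a bound which is quadratic in the volume.

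On covering manifolds even a periodic Laplacian can have a discontinuous IDS. Lenz, Peyerimhoff, Post and Veseli\'c \cite{LPPV08} showed that randomness removes such jumps. They introduced a model with alloy-type potential (RAP) and a model with alloy-type conformal metric (RAM). For both they proved Wegner estimates with rate $\eps^\alpha$ for every $\alpha<1$, and for amenable groups they deduced H\"older continuity of the IDS. Their coupling constants have a bounded density, which for RAM must be of bounded variation, and for RAM a neighborhood of energy zero is excluded. The loss in the exponent comes from the use of $L^p$-bounds on the spectral shift function. To our knowledge their estimate for RAM has not been improved since. This model is not monotone for $d\ge3$, because the energy form and the volume element both grow with a coupling constant.

Our main results are optimal Wegner estimates for both models (Theorems~\ref{t-RAP} and~\ref{t-RAM}). For random metrics the bound for the interval $[E-\eps,E+\eps]$ reads
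\[
 C\,(1+E)^{d/2}\,s(\eps/E)\cdot\text{volume},\qquad 0<\eps\le E,
\]
with one constant for all energies. The metrics may be merely measurable and need not be conformal, and the domain is any bounded open set. For potentials we allow sign changes or small support. In $\RR^d$ this replaces the H\"older estimate of \cite{HK02} below the unperturbed spectrum by the optimal one. We also prove the estimates directly in infinite volume, so that they apply to the IDS for non-amenable groups.

The new ingredient is Proposition~\ref{p-key}. It bounds the averaged trace norm of the derivative of the operator in one coupling constant, compressed to a spectral subspace. The bound is $Cs(\eps)$ plus an \emph{arbitrarily small} multiple of the local number of states, and the latter term can be absorbed. The reason behind it is that states of nearly equal energy, taken at different values of the coupling constant, are almost orthogonal with respect to the perturbation, whatever its sign. Hilbert's inequality makes this precise. Summing over equally spaced values of a coupling constant, and absorbing part of the trace, are ideas which appear for monotone models in \cite{CHK07}. Our lower bounds on the motion of the spectrum adapt arguments from \cite{LPPV08,Klo95,BLS11,Kle13}.

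Section~\ref{s-model} contains the models and results. In Section~\ref{s-crit} we state Proposition~\ref{p-key} and derive a general criterion from it. The criterion is verified for RAP in Section~\ref{s-RAP} and for RAM in Section~\ref{s-RAM}. Section~\ref{s-key} proves the proposition, and the appendix collects the analytic tools.

\section{Model and results}\label{s-model}

Let $(X,g_0)$ be a connected smooth Riemannian manifold of dimension $d\ge1$, without boundary. A group $\Gamma$ with neutral element $e$ acts on it by isometries, freely and properly discontinuously, with compact quotient. We fix a connected, open, relatively compact fundamental domain $\cF$ whose boundary has measure zero, for instance a Dirichlet domain. The size of a bounded open set $\Lambda\ne\emptyset$ is measured by
\[
 |\Lambda|:=\#\{\gamma\in\Gamma\mid \gamma\overline\cF\cap\Lambda\neq\emptyset\}.
\]
The smoothed agglomerates $\Lambda(I)$, $I\subset\Gamma$, of \cite{LPPV08} satisfy $|\Lambda(I)|\le C\,\#I$. We call an open set $\Lambda$ \emph{cellular} if $\bigcup_{\gamma\in I}\gamma\cF\subset\Lambda\subset\bigcup_{\gamma\in I}\gamma\overline\cF$ for some $I\subset\Gamma$. In particular $X$ is cellular.

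Gradients, divergences and function spaces refer to $g_0$ unless stated otherwise. We write $\|\cdot\|$ and $\|\cdot\|_U$ for the norms of $L^2(X)$ and $L^2(U)$, and $W^1$ for the first order $L^2$-Sobolev space. Elements of $W^1_0(\Lambda)$ are extended by zero. Scalar products are linear in the first argument.

Let $\mu$ be any probability measure on an interval $[a,b]$, $a<b$, and put
\[
 s(t):=\sup_{x\in\RR}\mu([x,x+t]).
\]
If $\mu$ has a bounded density $f$, then $s(t)\le\|f\|_\infty t$. Our probability space is $\Omega=\Omega'\times[a,b]^\Gamma$ with measure $\PP=\PP'\otimes\mu^{\otimes\Gamma}$. The coordinates $\omega_\gamma$ are the \emph{coupling constants}, and $\Gamma$ acts on them by $(\beta\omega)_\gamma=\omega_{\beta^{-1}\gamma}$. The factor $(\Omega',\PP')$ carries a measure preserving action of $\Gamma$ and may be trivial. It serves to describe a random background.

\begin{asp}\label{a-main}
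The metrics are $g_\omega=g_0(A_\omega\,\cdot,\cdot)$, where $A_\omega(x)$ is a symmetric endomorphism of $T_xX$ with $L_0^{-1}\le A_\omega\le L_0$. The potentials $V_\omega$ are real, and $\sup_{\omega,\gamma}\|V_\omega\|_{L^p(\gamma\cF)}<\infty$ for some $p$ with $\max\{1,d/2\}<p\le\infty$. Both families are measurable in $(\omega,x)$ and covariant: $A_{\gamma\omega}=\gamma_*A_\omega$ and $V_{\gamma\omega}=V_\omega\circ\gamma^{-1}$.
\end{asp}

Set $m_\omega:=(\det A_\omega)^{1/2}$ and $G_\omega:=m_\omega A_\omega^{-1}$. For open $\Lambda\subset X$ the form
\[
 \fh_\omega(\psi,\phi):=\int\bigl(g_0(G_\omega\nabla\psi,\nabla\bar\phi)+m_\omega V_\omega\psi\bar\phi\bigr)\dd\vol_0,
 \qquad \psi,\phi\in W^1_0(\Lambda),
\]
is closed and bounded below, by \eqref{e-Ehr}. It defines the Dirichlet operator $H^\Lambda_\omega=-\Delta_\omega+V_\omega$ in $L^2(\Lambda,g_\omega)$, a space whose norm we denote by $\|\cdot\|_\omega$. The spectral projections of $H_\omega^\Lambda$ are $P_\omega^\Lambda(\cdot)$. As in \cite{LPV04,LPPV08}, the IDS is
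\[
 N(E):=\frac1{\EE[\vol_\omega\cF]}\,\EE\bigl[\Tr\bigl(\chi_\cF P^X_\omega({]}{-}\infty,E{[})\chi_\cF\bigr)\bigr].
\]

\begin{dfn}\label{d-RAP}
A family as in Assumption~\ref{a-main} is of type RAP if the following holds.
\begin{enumerate}
\item[(P1)] The metric $g_\omega$ depends only on the component of $\omega$ in $\Omega'$.
\item[(P2)] $V_\omega=V_\per+\sum_\gamma\omega_\gamma\,v\circ\gamma^{-1}$, where $V_\per\in L^p_{\rm loc}(X)$ is periodic and $v\in L^p(X)$ has compact support. Both are real.
\end{enumerate}
For such a family we put $\bar v:=\sum_\gamma v\circ\gamma^{-1}$ and
\[
 E_c:=\sup_{t\in\RR}\ \inf_\omega\ \inf\spec(-\Delta_\omega+V_\per+t\bar v),
\]
where the operators act on all of $X$.
\end{dfn}

\begin{thm}[Wegner estimate for RAP]\label{t-RAP}
Let $J$ be a compact interval, and assume one of the following.
\begin{enumerate}
\item[(a)] $\max J<E_c$.
\item[(b)] $\bar v\ge0$ on $X$, $\bar v\ge\lambda>0$ on a non-empty open set, and the $A_\omega$ are Lipschitz continuous, uniformly in $\omega$.
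\end{enumerate}
Then there is $C>0$ such that for all $E\in J$ and $0<\eps\le1$
\begin{align*}
 \EE\bigl[\Tr P_\omega^\Lambda([E-\eps,E+\eps])\bigr]&\le C\,s(\eps)\,|\Lambda|,\\
 N(E+\eps)-N(E-\eps)&\le C\,s(\eps).
\end{align*}
Here $\Lambda$ is any bounded open set in case {\rm(a)}, and any bounded cellular set in case {\rm(b)}. The constant depends on $\mu$ only through $a$ and $b$.
\end{thm}

\begin{rem}
If $\bar v\ge\lambda>0$ on $X$, or $\bar v\le-\lambda$ on $X$, then $E_c=\infty$. So (a) applies at all energies under the hypotheses of \cite[Thm.~2.11]{LPPV08}. It also applies at all energies to many sign-changing $v$, among them the generalized step functions of \cite{Ves08}. For completely arbitrary $v$, the choice $t=0$ shows that (a) covers all energies below the unperturbed spectrum.
\end{rem}

\begin{cor}[Continuity of the IDS for RAP]
If $s(t)\le Ct^\alpha$ with $0<\alpha\le1$, then $N$ is locally $\alpha$-H\"older continuous on ${]}{-}\infty,E_c{[}$, and in case {\rm(b)} on $\RR$. For a bounded density it is locally Lipschitz continuous there.
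\end{cor}

We turn to random metrics.

\begin{dfn}\label{d-RAM}
A family is of type RAM if the following holds.
\begin{enumerate}
\item[(M1)] The \emph{single site deformation} $u$ is a bounded, measurable, compactly supported field of non-negative symmetric endomorphisms of $TX$, with $\sum_\gamma\gamma_*u\ge\lambda>0$.
\item[(M2)] $A_\omega=\sum_\gamma\mathrm e^{\omega_\gamma}\gamma_*u$ and $V_\omega=0$.
\end{enumerate}
\end{dfn}

The model of \cite{LPPV08} is the case of a smooth scalar $u$.

\begin{thm}[Wegner estimate for RAM]\label{t-RAM}
There is $C>0$, depending only on $(X,g_0)$, $\Gamma$, $\cF$, $u$, $a$ and $b$, such that for all $0<\eps\le E$ and all bounded open $\Lambda\subset X$
\begin{align*}
 \EE\bigl[\Tr P_\omega^\Lambda([E-\eps,E+\eps])\bigr]&\le C\,(1+E)^{d/2}\,s(\eps/E)\,|\Lambda|,\\
 N(E+\eps)-N(E-\eps)&\le C\,(1+E)^{d/2}\,s(\eps/E).
\end{align*}
\end{thm}

\begin{cor}[Continuity of the IDS for RAM]\label{c-RAM}
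Suppose that $s(t)\le Ct^\alpha$ with $0<\alpha\le1$.
\begin{enumerate}
\item[(i)] $N$ is locally $\alpha$-H\"older continuous on ${]}0,\infty{[}$. If $\mu$ has a bounded density $f$, then $N$ is locally Lipschitz there and, almost everywhere,
\[
 N'(E)\le C\|f\|_\infty(1+E)^{d/2}/E .
\]
\item[(ii)] If $\Gamma$ is infinite, then $N$ is locally H\"older continuous on all of $\RR$, with exponent $\alpha/(2\alpha+1)$.
\end{enumerate}
\end{cor}

Example~\ref{x-sharp} shows that the dependence on $s$, on the volume and on large $E$ in Theorem~\ref{t-RAM} is sharp, and that Lipschitz continuity can fail at $E=0$. We do not treat arbitrary sign-changing $v$ above $E_c$, nor metrics without the covering condition in (M1).

\section{A criterion for Wegner estimates}\label{s-crit}

Both models are treated at once. Fix connected, relatively compact open sets $B$ and $B'$ with smooth (possibly empty) boundaries, such that $\overline\cF\subset B$ and $\overline B\subset B'$. The translates of either set cover $X$ with bounded multiplicity. Given an energy $E$ and an energy scale $\sigma>0$, put $Z_\omega:=\sigma^{-1}m_\omega(V_\omega-E)$ and
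\begin{align*}
 \ell_\omega(\psi,\phi)&:=\int\bigl(\sigma^{-1}g_0(G_\omega\nabla\psi,\nabla\bar\phi)+Z_\omega\psi\bar\phi\bigr)\dd\vol_0,\\
 [\psi]_U^2&:=\sigma^{-1}\|\nabla\psi\|_U^2+\|\psi\|_U^2 .
\end{align*}
Thus $\ell_\omega$ is the form of $\sigma^{-1}(H_\omega^\Lambda-E)$. We write $\partial_\gamma$ for $\partial/\partial\omega_\gamma$.

\begin{asp}\label{a-crit}
There is $L\ge1$ such that for all $\omega$ and $\gamma$:
\begin{enumerate}
\item[(A1)] $L^{-1}\le G_\omega\le L$, $L^{-1}\le m_\omega\le L$ and $\|Z_\omega\|_{L^p(\gamma B')}\le L$.
\item[(A2)] Outside $\gamma B$ the coefficients $G_\omega$ and $Z_\omega$ do not depend on $\omega_\gamma$. On $\gamma B$ they are $C^3$-functions of $\omega_\gamma\in[a,b]$ with values in $L^\infty$ and $L^p$, respectively. Their first three derivatives have norm at most $L$.
\item[(A3)] Either $p=\infty$ or $\sigma=1$.
\end{enumerate}
\end{asp}

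In this section and in Section~\ref{s-key}, constants $C$ depend only on the geometry (including $B$ and $B'$) and on $L,p,a,b$. Further dependence is indicated by an index. In particular, they do not depend on $\sigma$, $E$, $\eps$, $\Lambda$, $\omega$ or $\gamma$.

Define $q$ by $1/p+2/q=1$. For $U=\gamma B$ or $\gamma B'$ and every $\theta>0$,
\begin{equation}\label{e-Lq}
 \|\psi\|^2_{L^q(U)}\le\theta\sigma^{-1}\|\nabla\psi\|_U^2+C_\theta\|\psi\|_U^2 .
\end{equation}
This is \eqref{e-Ehr} if $\sigma=1$, and it is trivial if $p=\infty$, since then $q=2$. H\"older's inequality and (A2) now give
\begin{equation}\label{e-der}
 |\partial_\gamma^{\,j}\ell_\omega(\psi,\phi)|\le C[\psi]_{\gamma B}[\phi]_{\gamma B},\qquad j=1,2,3.
\end{equation}

Let $\Lambda$ be a bounded open set or $\Lambda=X$, and let $0<\eps\le1$. We abbreviate
\[
 P:=P_\omega^\Lambda([E-\sigma\eps,E+\sigma\eps]),\qquad \cH_\omega:=\ran P\subset L^2(\Lambda,g_\omega).
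\]
For $\psi\in\cH_\omega$ and $\phi\in W^1_0(\Lambda)$ we have, with the scalar product of $L^2(X)$,
\begin{equation}\label{e-y}
 \ell_\omega(\psi,\phi)=\la y,\phi\ra,\qquad y:=m_\omega\sigma^{-1}(H_\omega^\Lambda-E)\psi,\qquad\|y\|\le L^{1/2}\eps\|\psi\|_\omega .
\end{equation}
Moreover $|\ell_\omega(\psi,\psi)|\le\eps\|\psi\|_\omega^2$. Hence
\[
 L^{-1}\sigma^{-1}\|\nabla\psi\|^2\le\|\psi\|_\omega^2+L\sum\nolimits_\gamma\|\psi\|^2_{L^q(\gamma B')},
\]
and \eqref{e-Lq} with small $\theta$ yields
\begin{equation}\label{e-apriori}
 \sum\nolimits_\gamma[\psi]^2_{\gamma B'}\le C\|\psi\|_\omega^2,\qquad\psi\in\cH_\omega .
\end{equation}

Let $D_\gamma$ and $S_\gamma$ be the bounded selfadjoint operators which vanish on $\cH_\omega^\perp$ and satisfy
\[
 \la D_\gamma\psi,\psi\ra_\omega=\partial_\gamma\ell_\omega(\psi,\psi),\qquad
 \la S_\gamma\psi,\psi\ra_\omega=[\psi]^2_{\gamma B'},\qquad\psi\in\cH_\omega .
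\]
Only the form is differentiated here, not the projection. All operator families that we use are weakly measurable in $\omega$. Indeed, the resolvents, as maps into $W^1_0(\Lambda)$, are strong limits of Galerkin approximations, and the Borel functional calculus preserves measurability. We denote the trace norm by $\|\cdot\|_{\cJ_1}$ and the Hilbert--Schmidt norm by $\|\cdot\|_{\cJ_2}$. The following estimate is proved in Section~\ref{s-key}.

\begin{prp}\label{p-key}
Under Assumption~\ref{a-crit}, for every $\eta\in{]}0,1]$ there is $C_\eta$ such that for all $\gamma$
\[
 \EE\,\|D_\gamma\|_{\cJ_1}\le C_\eta(1+\sigma)^{d/2}s(\eps)+\eta\,\EE\Tr S_\gamma .
\]
\end{prp}

To sum over $\gamma$ we define a trace per unit volume $\tau$ and a site average $\MM$. For bounded $\Lambda$ put $\Lambda^+:=\{\gamma\mid\gamma B'\cap\Lambda\ne\emptyset\}$, so that $\#\Lambda^+\le C|\Lambda|$, and set
\[
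 \tau(T):=|\Lambda|^{-1}\,\EE\Tr T,\qquad\MM[f_\gamma]:=|\Lambda|^{-1}\sum\nolimits_{\gamma\in\Lambda^+}\EE f_\gamma .
\]
For $\Lambda=X$ set $\tau(T):=\EE\Tr(\chi_\cF T\chi_\cF)$ and $\MM[f_\gamma]:=\EE f_e$. In both cases $\MM[1]\le C$.

Consider operators $T_\gamma(\omega)\ge0$. For bounded $\Lambda$ suppose that they vanish for $\gamma\notin\Lambda^+$. For $\Lambda=X$ suppose that they are covariant, which means that translation by $\beta$ transforms $T_\gamma(\omega)$ into $T_{\beta\gamma}(\beta\omega)$. Then
\begin{equation}\label{e-mtp}
 \tau\Bigl(\sum\nolimits_\gamma T_\gamma\Bigr)=\MM[\Tr T_\gamma],
\end{equation}
where the sum is a quadratic form with values in $[0,\infty]$. For bounded $\Lambda$ this is clear. For $\Lambda=X$ it is the usual mass transport identity: by invariance of $\PP$ and Tonelli's theorem,
\[
 \sum_\gamma\EE\Tr(\chi_\cF T_\gamma\chi_\cF)=\sum_\gamma\EE\Tr(\chi_{\gamma^{-1}\cF}T_e\chi_{\gamma^{-1}\cF})=\EE\Tr T_e .
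\]

\begin{lem}\label{l-Weyl}
Under Assumption~\ref{a-crit}, $\tau(P)\le C(1+\sigma)^{d/2}$.
\end{lem}

\begin{proof}
Let $\Pi_\kappa^\gamma$ be the spectral projection of the Neumann Laplacian on $(\gamma B',g_0)$ for the interval $[0,\kappa]$. For $\psi\in\cH_\omega$, \eqref{e-Neu} and \eqref{e-apriori} give
\[
 L^{-1}\|\psi\|_\omega^2\le\sum\nolimits_\gamma\|\psi\|^2_{\gamma B'}\le\sum\nolimits_\gamma\|\Pi_\kappa^\gamma\psi\|^2_{\gamma B'}+C\sigma\kappa^{-1}\|\psi\|_\omega^2 .
\]
With $\kappa=C_1\sigma$ and $C_1$ large, the last term can be absorbed. So $P\le C\sum_\gamma T_\gamma$, where $T_\gamma$ has the quadratic form $\|\Pi_\kappa^\gamma P\psi\|^2_{\gamma B'}$. By \eqref{e-mtp},
\begin{equation}\label{e-Weyl}
 \tau(P)\le C\,\MM[\Tr T_\gamma].
\end{equation}
Finally, $\Tr T_\gamma\le L\rank\Pi_\kappa^\gamma\le C(1+\sigma)^{d/2}$.
\end{proof}

\begin{thm}\label{t-crit}
Let Assumption~\ref{a-crit} hold. Suppose that there are $c>0$ and $\eps_0\in{]}0,1]$ such that, for all $\omega$ and all $\psi\in\ran P^\Lambda_\omega([E-\sigma\eps_0,E+\sigma\eps_0])$,
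\begin{equation}\label{e-trans}
 \sum\nolimits_\gamma|\partial_\gamma\ell_\omega(\psi,\psi)|\ge c\,\|\psi\|_\omega^2 .
\end{equation}
Then for all $0<\eps\le1$
\[
 \tau\bigl(P_\omega^\Lambda([E-\sigma\eps,E+\sigma\eps])\bigr)\le C_{c,\eps_0}(1+\sigma)^{d/2}s(\eps).
\]
\end{thm}

\begin{proof}
Let $\eps\le\eps_0$. By \eqref{e-trans} and \eqref{e-apriori}, $cP\le\sum_\gamma|D_\gamma|$ and $\sum_\gamma S_\gamma\le CP$. We apply \eqref{e-mtp} to both sums, and Proposition~\ref{p-key} in between:
\[
 c\,\tau(P)\le\MM\bigl[\|D_\gamma\|_{\cJ_1}\bigr]\le CC_\eta(1+\sigma)^{d/2}s(\eps)+C\eta\,\tau(P).
\]
Since $\tau(P)$ is finite by Lemma~\ref{l-Weyl}, the claim follows on choosing $\eta$ with $C\eta\le c/2$. For $\eps>\eps_0$ it follows from Lemma~\ref{l-Weyl} alone, because covering $[a,b]$ by intervals of length $\eps_0$ shows that $s(\eps)\ge\eps_0/(b-a+\eps_0)$.
\end{proof}

\section{Wegner estimate for alloy-type potentials}\label{s-RAP}

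We prove Theorem~\ref{t-RAP}. Take $\sigma=1$ and let $B$ contain the support of $v$. Then Assumption~\ref{a-crit} holds uniformly in $E\in J$, and
\[
 \partial_\gamma\ell_\omega(\psi,\psi)=\int(v\circ\gamma^{-1})\,|\psi|^2\dd\vol_\omega .
\]
By Theorem~\ref{t-crit} it is enough to check \eqref{e-trans} with constants independent of $E\in J$ and of $\Lambda$, where $\Lambda=X$ is included. Below, $\psi\in\ran P_\omega^\Lambda([E-\eps_0,E+\eps_0])$.

\subsection*{Case (a)}
We use Klopp's vector field \cite{Klo95}, centered at a free parameter $t$; compare \cite{BLS11}. Choose $t\in\RR$ and $\eps_0\in{]}0,1]$ such that $-\Delta_\omega+V_\per+t\bar v\ge\max J+2\eps_0$ on $X$ for all $\omega$. Let $\fh^t_\omega$ be the form of this operator. Since $W^1_0(\Lambda)\subset W^1(X)$,
\[
 \sum\nolimits_\gamma(t-\omega_\gamma)\,\partial_\gamma\ell_\omega(\psi,\psi)=\fh^t_\omega(\psi,\psi)-\fh_\omega(\psi,\psi)\ge\eps_0\|\psi\|_\omega^2 .
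\]
Thus \eqref{e-trans} holds with $c=\eps_0/(|t|+|a|+|b|)$.

\subsection*{Case (b)}
As in \cite{Kle13}, we regard $\psi$ as a solution of an equation with small right hand side. By periodicity, $\bar v\ge\lambda$ on a non-empty open set $O\subset\cF$. Let $I$ be the index set of the cellular set $\Lambda$. For $\gamma\in I$, \eqref{e-y} says that $-\ddiv(G_\omega\nabla\psi)+Z_\omega\psi=y$ weakly in $\gamma\cF$. The $G_\omega$ are uniformly Lipschitz, so Lemma~\ref{l-ucp} applies in each of these cells. Summing over $\gamma\in I$ and using \eqref{e-y} and \eqref{e-apriori}, we get for every $\theta>0$
\[
 \|\psi\|_\omega^2\le C\theta\|\psi\|_\omega^2+C_\theta\Bigl(\lambda^{-1}\int\bar v\,|\psi|^2\dd\vol_\omega+\eps_0^2\|\psi\|_\omega^2\Bigr).
\]
Choose first $\theta$ and then $\eps_0$ so that $C\theta+C_\theta\eps_0^2\le1/2$. Then
\[
 \sum\nolimits_\gamma\partial_\gamma\ell_\omega(\psi,\psi)=\int\bar v\,|\psi|^2\dd\vol_\omega\ge\frac{\lambda}{2C_\theta}\|\psi\|_\omega^2 ,
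\]
which implies \eqref{e-trans}. \qed

\section{Wegner estimate for alloy-type metrics}\label{s-RAM}

\begin{proof}[Proof of Theorem~\ref{t-RAM}]
Take $\sigma=E$ and $p=\infty$, and let $B$ contain the support of $u$. Then $Z_\omega=-m_\omega$. The matrices $A_\omega(x)$ stay in a compact set of positive definite matrices, on which $G$ and $m$ are smooth functions of $A$. Moreover $\partial_\gamma^{\,j}A_\omega=\mathrm e^{\omega_\gamma}\gamma_*u$ for $j\ge1$. So Assumption~\ref{a-crit} holds with $L$ independent of $E>0$.

We now use the scaling from \cite[Lem.~5.1]{LPPV08}, at the level of forms. Adding $t$ to all coupling constants multiplies $A_\omega$ by $\mathrm e^t$. At each point only finitely many of them matter, and therefore
\[
 \sum\nolimits_\gamma\partial_\gamma G_\omega=\bigl(\tfrac d2-1\bigr)G_\omega,\qquad\sum\nolimits_\gamma\partial_\gamma m_\omega=\tfrac d2\,m_\omega .
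\]
It follows that
\[
 \sum\nolimits_\gamma\partial_\gamma\ell_\omega(\psi,\psi)=\bigl(\tfrac d2-1\bigr)\ell_\omega(\psi,\psi)-\|\psi\|_\omega^2 .
\]
Take $\eps_0=1/d$. On the corresponding spectral subspace $|\ell_\omega(\psi,\psi)|\le\|\psi\|_\omega^2/d$, so the right side is at most $-\frac12\|\psi\|_\omega^2$. Hence \eqref{e-trans} holds with $c=1/2$, for every $\Lambda$. Theorem~\ref{t-crit}, with $\eps/E$ in place of $\eps$, gives both estimates.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-RAM}]
Part (i) is immediate from the theorem. For (ii) we first show that
\begin{equation}\label{e-low}
 N(E)\le C\sqrt E,\qquad 0<E\le2 .
\end{equation}
Take $\Lambda=X$, $\sigma=E$ and $\eps=1$, so that $P=P^X_\omega([0,2E])$. By Lemma~\ref{l-Weyl} we may assume that $E$ is small. Then the projection $\Pi^\gamma_\kappa$ in the proof of that lemma is the projection onto the constants. Let $z_\gamma$ be the mean of $\psi$ over $\gamma B'$. In view of \eqref{e-Weyl} it suffices to prove $|z_e|^2\le C\sqrt E\,\|\psi\|^2$ for $\psi\in\cH_\omega$.

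Call $\beta$ and $\gamma$ adjacent if $\beta B'$ and $\gamma B'$ intersect. Up to translation there are finitely many such pairs. For them, Poincar\'e's inequality gives
\[
 |z_\beta-z_\gamma|\le C\bigl(\|\nabla\psi\|_{\beta B'}+\|\nabla\psi\|_{\gamma B'}\bigr).
\]
The adjacency graph is infinite, connected and locally finite, so it contains an injective path $e=\gamma_0,\gamma_1,\dots$. Since $\sum_\gamma|z_\gamma|^2\le C\|\psi\|^2$, we have $z_{\gamma_j}\to0$, and
\[
 |z_e|^2\le\sum_j|z_{\gamma_j}-z_{\gamma_{j+1}}|\,\bigl(|z_{\gamma_j}|+|z_{\gamma_{j+1}}|\bigr)\le C\|\nabla\psi\|\,\|\psi\|\le C\sqrt E\,\|\psi\|^2 .
\]
This proves \eqref{e-low}.

Now let $0\le E\le1$, $0<t\le1$ and $\nu=2\alpha/(2\alpha+1)$. If $E\le t^\nu$, then $N(E+t)\le N(2t^\nu)\le Ct^{\nu/2}$. Otherwise $t<E$, and Theorem~\ref{t-RAM} gives
\[
 N(E+t)-N(E)\le C(t/E)^\alpha\le Ct^{(1-\nu)\alpha}=Ct^{\nu/2}.
\]
Together with (i) and $N=0$ on ${]}{-}\infty,0]$, this proves (ii).
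\end{proof}

\begin{exm}\label{x-sharp}
Let $u=\chi_\cF$ and $\Lambda=\bigcup_{\gamma\in I}\gamma U$, where $I$ is finite and $U\subset\cF$ is a small ball with first Dirichlet eigenvalue $\lambda_1$. Then $|\Lambda|=\#I$, and each $\mathrm e^{-\omega_\gamma}\lambda_1$, $\gamma\in I$, is an eigenvalue of $H_\omega^\Lambda$. Given $0<t\le1$, choose $x$ with $\mu([x,x+t])\ge s(t)/2$ and put $E=\mathrm e^{-x}\lambda_1$, $\eps=tE$. These energies stay in a compact subset of ${]}0,\infty{[}$, and
\[
 \EE\bigl[\Tr P_\omega^\Lambda([E-\eps,E+\eps])\bigr]\ge\tfrac12\,s(\eps/E)\,|\Lambda| .
\]
So neither $s(\eps/E)$ nor $|\Lambda|$ can be improved in Theorem~\ref{t-RAM}. Weyl's law for $\eps=E\to\infty$ shows that the power $d/2$ cannot be lowered. Finally, for $X=\RR$ and $\Gamma=\ZZ$ every $(X,g_\omega)$ is isometric to the Euclidean line. Then $N(E)=\sqrt E/\pi$, which is not Lipschitz at zero.
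\end{exm}

\section{Trace class bounds for a single coupling constant}\label{s-key}

It remains to prove Proposition~\ref{p-key}. After translating $\Lambda$ we may take $\gamma=e$. We freeze all random variables except $r:=\omega_e$, and write $\ell_r$, $H_r$, $m_r$, $\cH_r$, $D(r)$ and $S(r)$ for the objects of Section~\ref{s-crit}. The form domain $W^1_0(\Lambda)$ does not depend on $r$.

Let $\cK$ and $\cK'$ be the Hilbert spaces $W^1(B)$ and $W^1(B')$ with the norms $[\cdot]_B$ and $[\cdot]_{B'}$. By (A2) and \eqref{e-der} there are selfadjoint operators $K(r)$ on $\cK$ with
\[
 \partial_r\ell_r(\psi,\phi)=\la K(r)\psi,\phi\ra_\cK ,
\]
where restriction to $B$ is understood. The map $r\mapsto K(r)$ is $C^2$ in norm, and $K$ and its first two derivatives are bounded by $C$. Put
\[
 F(r,r'):=\int_0^1K(tr+(1-t)r')\dd t .
\]
This operator is selfadjoint and symmetric in $r,r'$, and $F(r,r)=K(r)$. The operators $F$, $\partial_1F$, $\partial_2F$ and $\partial_1\partial_2F$ are bounded by $C$, and
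\begin{equation}\label{e-diff}
 \ell_r(\psi,\phi)-\ell_{r'}(\psi,\phi)=(r-r')\la F(r,r')\psi,\phi\ra_\cK .
\end{equation}

When the metric varies, $K(r)$ is in general not compact. The following Caccioppoli inequality on a subspace of finite codimension replaces compactness. Fix $\chi\in C_c^\infty(B')$ with $0\le\chi\le1$ and $\chi=1$ on $B$.

\begin{lem}\label{l-Cacc}
For each $\theta\in{]}0,1]$ there is an orthogonal projection $\Pi$ in $L^2(B')$, of rank $k\le C_\theta(1+\sigma)^{d/2}$, with the following property. If $\psi\in W_0^1(\Lambda)$ and $\Pi(\psi|_{B'})=0$, then for all $r$
\[
 \|\psi\|_{B'}\le\theta[\psi]_{B'},\qquad[\psi]_B^2\le C|\ell_r(\psi,\chi^2\psi)|+C\theta^2[\psi]_{B'}^2 .
\]
\end{lem}

\begin{proof}
Let $\Pi$ be the Neumann projection $\Pi_\kappa$ on $B'$. If $\Pi(\psi|_{B'})=0$, then $\|\psi\|_{B'}^2\le\sigma\kappa^{-1}[\psi]_{B'}^2$ by \eqref{e-Neu}. Apply \eqref{e-Lq} with $\theta^2/2$ in place of $\theta$, call the resulting constant $C'_\theta$, and choose $\kappa=2\theta^{-2}(1+\sigma+C'_\theta\sigma)$. Then
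\begin{equation}\label{e-small}
 (1+\sigma^{-1})\|\psi\|_{B'}^2+\|\psi\|_{L^q(B')}^2\le\theta^2[\psi]_{B'}^2 .
\end{equation}
This contains the first claim, and the rank bound follows from \eqref{e-Neu}. Next, $\chi^2\psi\in W^1_0(\Lambda)$. The product rule, (A1) and the inequalities of Young and H\"older give
\[
 \operatorname{Re}\ell_r(\psi,\chi^2\psi)\ge\frac1{2L\sigma}\|\chi\nabla\psi\|^2-\frac C\sigma\|\psi\|_{B'}^2-L\|\psi\|_{L^q(B')}^2 .
\]
Combined with \eqref{e-small}, this is the second claim.
\end{proof}

The next lemma is a deterministic form of Proposition~\ref{p-key}.

\begin{lem}\label{l-sieve}
For every $\eta\in{]}0,1]$ there is $C_\eta$ such that
\[
 \sum_{j=1}^n\|D(r_j)\|_{\cJ_1}\le C_\eta(1+\sigma)^{d/2}+\eta\sum_{j=1}^n\Tr S(r_j)
\]
for all $n$ and all $r_1<\dots<r_n$ in $[a,b]$ with $r_{j+1}-r_j\ge\eps$.
\end{lem}

\begin{proof}
We may assume that $w:=\sum_j\Tr S(r_j)$ is finite. Let $\theta,\delta\in{]}0,1]$, to be chosen at the end, and suppose for now that $r_n-r_1\le\delta$.

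Consider the abstract orthogonal sum $\cG:=\bigoplus_j\cH_{r_j}$. For $x=(\psi_1,\dots,\psi_n)\in\cG$ put $\psi_x:=\sum_j\psi_j\in W^1_0(\Lambda)$, and define
\[
 \Phi\colon\cG\to\cK,\quad\Phi x:=\psi_x|_B,\qquad\Phi'\colon\cG\to\cK',\quad\Phi'x:=\psi_x|_{B'} .
\]
An orthonormal basis of $\cG$ adapted to the summands shows that
\[
 \|\Phi\|_{\cJ_2}^2\le\|\Phi'\|_{\cJ_2}^2=w .
\]
Let $M$ be the selfadjoint trace class operator on $\cG$ given by
\[
 \la Mx,x'\ra:=\sum_{i,j}\la F(r_i,r_j)\psi_i,\psi_j'\ra_\cK .
\]
Its diagonal blocks are the operators $D(r_j)$ on $\cH_{r_j}$. Passing to the block diagonal does not increase the trace norm, so
\begin{equation}\label{e-pinch}
 \sum\nolimits_j\|D(r_j)\|_{\cJ_1}\le\|M\|_{\cJ_1}.
\end{equation}
We estimate the right side in four steps.

\subsubsection*{First step: The operator norm of $M$}
Let $y_j$ be associated with $\psi_j\in\cH_{r_j}$ by \eqref{e-y}. For $i\neq j$, \eqref{e-diff} gives
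\[
 \la F(r_i,r_j)\psi_i,\psi_j\ra_\cK=\frac{\la y_i,\psi_j\ra-\la\psi_i,y_j\ra}{r_i-r_j}.
\]
By Hilbert's inequality \eqref{e-Hilbert} in $L^2(X)$, the sum of these terms over $i\ne j$ has modulus at most
\[
 \frac{2\pi}\eps\Bigl(\sum\nolimits_j\|y_j\|^2\Bigr)^{1/2}\Bigl(\sum\nolimits_j\|\psi_j\|^2\Bigr)^{1/2}\le2\pi L\,\|x\|_\cG^2 .
\]
The diagonal terms contribute at most $C\sum_j[\psi_j]_B^2\le C\|x\|_\cG^2$, by \eqref{e-apriori}. Therefore
\begin{equation}\label{e-norm}
 \|M\|\le C,
\end{equation}
independently of $n$ and $\eps$.

\subsubsection*{Second step: Freezing the perturbation}
Let $\Theta_t$ be the projection of $\cG$ onto the summands with $r_j\ge t$. In the identity
\begin{multline*}
 F(r_i,r_j)-K(r_1)=\int_{r_1}^{r_i}\partial_1F(t,r_1)\dd t+\int_{r_1}^{r_j}\partial_2F(r_1,t')\dd t'\\
 +\int_{r_1}^{r_i}\!\!\int_{r_1}^{r_j}\partial_1\partial_2F(t,t')\dd t'\dd t
\end{multline*}
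the upper limits can be expressed through these projections. With all integrals taken over $[r_1,r_n]$, this gives
\begin{multline*}
 M-\Phi^*K(r_1)\Phi=\int\Phi^*\partial_1F(t,r_1)\Phi\,\Theta_t\dd t+\int\Theta_{t'}\Phi^*\partial_2F(r_1,t')\Phi\dd t'\\
 +\iint\Theta_{t'}\Phi^*\partial_1\partial_2F(t,t')\Phi\,\Theta_t\dd t'\dd t .
\end{multline*}
Each integrand has trace norm at most $C\|\Phi\|_{\cJ_2}^2$. Hence
\begin{equation}\label{e-freeze}
 \|M-\Phi^*K(r_1)\Phi\|_{\cJ_1}\le C\delta w .
\end{equation}

\subsubsection*{Third step: $\Phi$ is small up to finite rank}
Take $\Pi$ and $k$ from Lemma~\ref{l-Cacc}. Let $Q$ be the orthogonal projection of $\cG$ onto the kernel of $x\mapsto\Pi(\psi_x|_{B'})$. Then $\rank(1-Q)\le k$.

Since $\chi=1$ on $B$, \eqref{e-y} and \eqref{e-diff} show that
\[
 \ell_{r_1}(\psi_x,\chi^2\psi_x)=\la R_1x,\psi_x\ra_{L^2(B')}+\la R_2x,\Phi x\ra_\cK ,
\]
where
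\[
 R_1x:=\chi^2\sum\nolimits_jy_j,\qquad R_2x:=\sum\nolimits_j(r_1-r_j)F(r_1,r_j)(\psi_j|_B).
\]
On the summand $\cH_{r_j}$, the operator $R_1$ is a product of three maps. The first is the contraction $\sigma^{-1}(H_{r_j}-E)$ of $\cH_{r_j}$ into itself. The second is the restriction to $L^2(B')$, whose squared Hilbert--Schmidt norm is at most $\Tr S(r_j)$. The third is multiplication by $\chi^2m_{r_j}$. So $\|R_1\|_{\cJ_2}^2\le Cw$. Since $|r_1-r_j|\le\delta$, also $\|R_2\|_{\cJ_2}^2\le C\delta^2w$.

For $x\in\ran Q$ we apply both parts of Lemma~\ref{l-Cacc} to $\psi_x$ and obtain
\[
 \|\Phi x\|^2\le C\theta\|R_1x\|\,\|\Phi'x\|+C\|R_2x\|\,\|\Phi x\|+C\theta^2\|\Phi'x\|^2 .
\]
By Young's inequality,
\[
 \|\Phi x\|^2\le C\theta\bigl(\|R_1x\|^2+\|\Phi'x\|^2\bigr)+C\|R_2x\|^2 .
\]
Summation over an orthonormal basis of $\ran Q$ yields
\begin{equation}\label{e-tail}
 \|\Phi Q\|_{\cJ_2}^2\le C(\theta+\delta^2)w .
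\end{equation}

\subsubsection*{Final step: The trace norm of $M$}
Write $M=(1-Q)M+QM(1-Q)+QMQ$. The first two terms have rank at most $k$. Using \eqref{e-norm}, \eqref{e-freeze} and \eqref{e-tail}, we find
\[
 \|M\|_{\cJ_1}\le2k\|M\|+\|K(r_1)\|\,\|\Phi Q\|_{\cJ_2}^2+C\delta w\le Ck+C(\theta+\delta)w .
\]
The constant $C$ depends on neither $\theta$ nor $\delta$. So we can choose both, in terms of $\eta$, such that $C(\theta+\delta)\le\eta$. By \eqref{e-pinch} the lemma then holds when $r_n-r_1\le\delta$. In general we split $[a,b]$ into at most $1+(b-a)/\delta$ intervals of length at most $\delta$ and add the resulting estimates.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-key}]
We integrate over $r$ first, and may assume that $\Tr S(r)<\infty$ for $\mu$-almost all $r$. Put
\[
 f(r):=\max\bigl\{\|D(r)\|_{\cJ_1}-\eta\Tr S(r),\,0\bigr\}
\]
where $\Tr S(r)$ is finite, and $f(r):=0$ elsewhere. For any finite set of points with mutual distances at least $\eps$, Lemma~\ref{l-sieve}, applied to those at which $f>0$, gives $\sum_jf(r_j)\le C_\eta(1+\sigma)^{d/2}$.

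Now consider the non-empty sets $J_n:=[a,b]\cap[n\eps,(n+1)\eps{[}$, $n\in\ZZ$. Points chosen from distinct $J_n$ with $n$ of one parity have distance at least $\eps$. Hence
\[
 \int f\dd\mu\le s(\eps)\sum\nolimits_n\sup_{J_n}f\le2C_\eta(1+\sigma)^{d/2}s(\eps).
\]
Since $\|D(r)\|_{\cJ_1}\le f(r)+\eta\Tr S(r)$, integration over the remaining random variables finishes the proof.
\end{proof}

\appendix
\section{}

\subsection{Local Sobolev estimates}
Let $U\subset X$ be open and relatively compact with smooth boundary. Let $p>\max\{1,d/2\}$ and $1/p+2/q=1$. Then the embedding $W^1(U)\subset L^q(U)$ is compact, and Ehrling's lemma gives, for every $\theta>0$,
\begin{equation}\label{e-Ehr}
 \|\psi\|_{L^q(U)}^2\le\theta\|\nabla\psi\|_U^2+C_\theta\|\psi\|_U^2 .
\end{equation}
Let $\Pi_\kappa$ be the spectral projection of the non-negative Neumann Laplacian on $U$ for $[0,\kappa]$. By the spectral theorem and Weyl's law,
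\begin{equation}\label{e-Neu}
 \|(1-\Pi_\kappa)\psi\|_U^2\le\kappa^{-1}\|\nabla\psi\|_U^2,\qquad\rank\Pi_\kappa\le C(1+\kappa)^{d/2}.
\end{equation}
The constants are the same for all translates $\gamma U$.

\subsection{Hilbert's inequality}
Let $r_1,\dots,r_n$ be real numbers with mutual distances at least $\eps$. Montgomery and Vaughan \cite{MV74} proved that the skew-symmetric matrix with entries $(r_i-r_j)^{-1}$ for $i\neq j$, and zero diagonal, has norm at most $\pi/\eps$. Tensoring with the identity, we get for vectors $y_i,\psi_j$ in any Hilbert space
\begin{equation}\label{e-Hilbert}
 \Bigl|\sum_{i\neq j}\frac{\la y_i,\psi_j\ra}{r_i-r_j}\Bigr|\le\frac\pi\eps\Bigl(\sum_i\|y_i\|^2\Bigr)^{1/2}\Bigl(\sum_j\|\psi_j\|^2\Bigr)^{1/2}.
\end{equation}

\subsection{Unique continuation}
This subsection is needed only for case (b) of Theorem~\ref{t-RAP}. We use the following known result. Let $G$ be real, symmetric, Lipschitz and uniformly positive definite, and let $Z\in L^p_{\rm loc}$ be real, with $p>\max\{1,d/2\}$. If a $W^1_{\rm loc}$-solution of $-\ddiv(G\nabla\psi)+Z\psi=0$ on a connected open set vanishes on a non-empty open subset, then it vanishes identically. See \cite{KT01} for $d\ge3$ and \cite{Ale12} for $d=2$. For $d=1$ this is uniqueness for ordinary differential equations.

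\begin{lem}\label{l-ucp}
Let $O\subset\cF$ be open and non-empty, and let $L\ge1$, $\theta>0$. There is $C_\theta$ with the following property. Let $G$ and $Z$ be real coefficients on $B$, with $G$ symmetric, $L^{-1}\le G\le L$, $|\nabla G|\le L$ and $\|Z\|_{L^p(B)}\le L$. If $\psi\in W^1(B)$ and $y\in L^2(\cF)$ satisfy $-\ddiv(G\nabla\psi)+Z\psi=y$ weakly in $\cF$, then
\[
 \|\psi\|_\cF^2\le\theta\|\psi\|_{W^1(B)}^2+C_\theta\bigl(\|\psi\|_O^2+\|y\|_\cF^2\bigr).
\]
\end{lem}

\begin{proof}
Otherwise there are $G_n,Z_n,\psi_n,y_n$ as in the statement with
\[
 \|\psi_n\|_\cF=1,\qquad\|\psi_n\|_{W^1(B)}^2\le1/\theta,\qquad\|\psi_n\|_O+\|y_n\|_\cF\to0 .
\]
Along a subsequence, $G_n\to G$ uniformly with $G$ Lipschitz, and $Z_n\to Z$ weak-$*$ in $L^p(B)$. Moreover $\psi_n\to\psi$ weakly in $W^1(B)$ and strongly in $L^q(B)$, hence also in $L^2(B)$. These convergences allow us to pass to the limit in the equation tested against $C_c^\infty(\cF)$. So $-\ddiv(G\nabla\psi)+Z\psi=0$ in $\cF$, and $\psi=0$ on $O$. As $\cF$ is connected, $\psi=0$ on $\cF$. This contradicts $\|\psi\|_\cF=1$.
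\end{proof}

\end{document}
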